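\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title{Excluding $K_5$ and other graphs with one crossing\\ as topological minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dvo\v{r}\'ak conjectured that every graph without $K_5$ as a topological minor is a clique-sum of planar graphs and graphs with a bounded number of vertices of large degree. We disprove this conjecture, showing that neither the apex vertices nor the vortices can be omitted from the structure theorem for these graphs. We determine all graphs $H$ whose exclusion does force the conjectured decomposition, and prove an analogue of the single-crossing theorem of Robertson and Seymour for topological minors. Finally, we give a replacement for the conjecture: graphs without $K_5$ as a topological minor decompose along cuts of size at most three into planar graphs and graphs with no large grid minor rooted at vertices of degree at least four.
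\end{abstract}

By a classical theorem of Wagner~\cite{wagner}, the graphs without a $K_5$ minor are the clique-sums of planar graphs and copies of one graph with eight vertices, taken over cliques of size at most three. The apex vertices and vortices of the general structure theorem~\cite{rs16} play no role here. Robertson and Seymour~\cite{rscross} traced this to the fact that $K_5$ can be drawn with a single crossing.

\begin{theorem}[\cite{rscross}]\label{thm-rs}
If $H$ has a drawing in the plane with at most one crossing, then there is a constant $w$ such that every graph without an $H$ minor is a clique-sum of order at most three of planar graphs and graphs of tree-width at most $w$.
\end{theorem}

A \emph{clique-sum} is formed by repeatedly gluing graphs along cliques and deleting some edges of these cliques. Its \emph{order} is the largest size of a clique used. By the grid theorem~\cite{rs5}, the bound on tree-width in Theorem~\ref{thm-rs} amounts to excluding a fixed planar graph as a minor.

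We say that $H$ is a \emph{topological minor} of $G$ if a subgraph of $G$ is a subdivision of $H$. Excluding a topological minor leads to one more kind of basic graph. Call a graph \emph{$(a,D)$-bounded} if at most $a$ of its vertices have degree greater than $D$. Grohe and Marx~\cite{gm} decomposed the graphs avoiding a fixed topological minor into $(a,D)$-bounded graphs and graphs almost embedded in a surface. Dvo\v{r}\'ak~\cite{dvorak} restricted the embedded pieces further, and for $K_5$ he obtained the following.

\begin{theorem}[\cite{dvorak}]\label{thm-dv}
There are constants $a$, $D$, $k$ and $p$ such that every graph without $K_5$ as a topological minor is a clique-sum of graphs that are either $(a,D)$-bounded or, after the removal of at most $a$ (apex) vertices, outgrowths of a plane graph by at most $k$ vortices of depth at most $p$.
\end{theorem}

We refer to~\cite{dvorak} for the definition of an outgrowth. Pointing out that $K_5$ is the first complete graph for which a satisfactory description is missing, Dvo\v{r}\'ak proposed that, as in Wagner's theorem, the apex vertices and the vortices are superfluous.

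\begin{conjecture}[\cite{dvorak}]\label{conj}
There are constants $a$ and $D$ such that every graph without $K_5$ as a topological minor is a clique-sum of planar graphs and $(a,D)$-bounded graphs.
\end{conjecture}

We show that the conjecture is false. In fact, neither of the two ingredients can be dropped, even if we keep the other one and allow a surface of larger (Euler) genus.

\begin{theorem}\label{thm-counter}
For all $a$, $D$, $g$, $k$ and $p$, there are graphs $G$ and $G'$ without $K_5$ as a topological minor such that
\begin{itemize}
\item $G$ is not a clique-sum of $(a,D)$-bounded graphs and graphs that have genus at most $g$ after the removal of at most $a$ vertices, and
\item $G'$ is not a clique-sum of $(a,D)$-bounded graphs and outgrowths of graphs embedded in surfaces of genus at most $g$ by at most $k$ vortices of depth at most $p$.
\end{itemize}
\end{theorem}

Two questions arise. For which excluded graphs is the conjectured decomposition correct, and what takes its place for $K_5$? Let us call a vertex of degree at least four a \emph{hub}. A drawing of a graph in the plane is \emph{outer} if a single face is incident with all hubs and with all crossings. Our main result answers the first question, and also gives the counterpart of Theorem~\ref{thm-rs}.

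\begin{theorem}\label{thm-main}
Let $H$ be a graph and let ${\cal G}$ be the class of graphs that do not contain $H$ as a topological minor.
\begin{itemize}
\item[(a)] There are constants $a$ and $D$ such that every graph in ${\cal G}$ is a clique-sum of planar graphs and $(a,D)$-bounded graphs if and only if $H$ has an outer drawing with at most one crossing.
\item[(b)] There is a planar graph $H_0$ such that every graph in ${\cal G}$ is a clique-sum of order at most three of planar graphs and graphs without $H_0$ as a topological minor if and only if $H$ has a drawing with at most one crossing.
\end{itemize}
\end{theorem}

The decompositions are obtained in Section~\ref{sec-struct}. The converse implications and Theorem~\ref{thm-counter} are proved in Section~\ref{sec-counter}.

\medskip

Part (b) applies to $K_5$, but for this graph we can say more. A graph is \emph{almost $4$-connected} if it is $3$-connected, has at least five vertices, and has no separation $(A,B)$ of order three with $|A\setminus B|\ge2$ and $|B\setminus A|\ge 2$. Let us say that a graph is \emph{$R$-thin} if it has no minor of the $R\times R$ grid in which every branch set contains a hub. Thus, the set of hubs has bounded bidimensionality in the sense of Thilikos and Wiederrecht~\cite{bidim}. All subcubic graphs and all graphs of tree-width less than $R$ are $R$-thin.

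\begin{theorem}\label{thm-k5}
There is a constant $R$ such that every almost $4$-connected graph without $K_5$ as a topological minor is planar or $R$-thin.
\end{theorem}

The threshold four in the definition of a hub cannot be lowered, because of cubic graphs. Liu and Thomas~\cite{lt} proved a version of Dvo\v{r}\'ak's theorem whose degree threshold is the maximum degree of $H$. It applies to all graphs $H$, but retains the apex vertices and the vortices. In Theorem~\ref{thm-k5}, no vertices are removed and the first outcome is exact planarity.

A \emph{$Y$-sum} of two graphs is obtained by deleting a vertex of degree three from each of them and identifying the two neighborhoods.

\begin{corollary}\label{cor-k5}
Every graph without $K_5$ as a topological minor can be built from planar graphs and $R$-thin graphs by $Y$-sums and clique-sums of order at most two.
\end{corollary}

Much of the interest in these graphs comes from the conjecture of Haj\'os that they are $4$-colorable. A smallest counterexample is $4$-connected~\cite{yz}, and it is not $5$-connected by the Four Color Theorem and the Kelmans--Seymour conjecture, proved by He, Wang and Yu~\cite{hwy}. See~\cite{dom} for recent progress. Theorem~\ref{thm-k5} reduces the problem to a finite computation.

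\begin{corollary}\label{cor-hajos}
One can compute an integer $n$ such that if all graphs with at most $n$ vertices and without $K_5$ as a topological minor are $4$-colorable, then so are all graphs without $K_5$ as a topological minor.
\end{corollary}

We do not settle the conjecture of Haj\'os, as this computation is far beyond reach. Also, unlike Wagner's theorem, Corollary~\ref{cor-k5} gives only a necessary condition. Theorem~\ref{thm-k5} is proved in Section~\ref{sec-k5}, and the corollaries in Section~\ref{sec-appl}.

\section{Proof outline}

Cutting the crossing out of a drawing of $H$ leaves a plane graph with four loose ends. To complete it to $H$, we need two disjoint paths joining the opposite ends. We build a well-connected planar graph $H_0$ from five copies of this configuration, each attached by exactly four edges. Norin and Thomas~\cite{nt} showed that in a well-connected non-planar graph, some subdivision of $H_0$ can be made non-planar by adding one or two paths. The ends of these paths miss one of the five copies, and the two paths theorem completes that copy to $H$. Hence, the non-planar pieces exclude the planar graph $H_0$. If the drawing of $H$ is outer, then all hubs of $H_0$ can be placed on one face, and a theorem from~\cite{dvorak} breaks these pieces into $(a,D)$-bounded graphs.

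For Theorem~\ref{thm-k5}, we start with a large grid minor rooted at hubs and apply the flat wall theorem. In both of its outcomes, we find many hubs, each with four paths leaving it, which are disjoint except that $4-k$ paths from each hub end in a common set $Z$. If $Z\neq\emptyset$, then $Z$ and $k+1$ hubs are the branch vertices of a subdivision of $K_5$. If $Z=\emptyset$, then we obtain a subdivision of $K_5$ or of $H_0$.

The counterexamples rest on the observation that $K_5$ has no outer drawing, no matter how many crossings are allowed.

\section{Notation and auxiliary results}

Graphs are finite and simple. A \emph{separation} of $G$ is a pair $(A,B)$ of vertex sets with union $V(G)$ and no edge between $A\setminus B$ and $B\setminus A$. Its \emph{order} is $|A\cap B|$. A \emph{$k$-linkage} from $X$ to $Y$ is a set of $k$ disjoint paths, each starting in $X$ and meeting $Y$ exactly in its last vertex. By the augmenting path proof of Menger's theorem, if there are both a $k$-linkage and a larger $k'$-linkage from $X$ to $Y$, then the latter can be chosen to use all first and last vertices of the former.

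A drawing has finitely many crossings, and exactly two arcs pass through each of them. Its \emph{planarization} is obtained by turning the crossings into vertices, and its faces are the faces of the planarization.

A \emph{model} of $H$ in $G$ is a system of branch sets witnessing that $H$ is a minor of $G$. It is \emph{strict} if the branch set of every hub of $H$ is a single vertex. Since a tree with at most three leaves is a path or a subdivided claw, $H$ is a topological minor of $G$ whenever a subdivision of $H$ has a strict model in $G$.

We need the following special case of Theorem~3 of~\cite{dvorak}, stated in this form by Wollan and Wood~\cite{ww}.

\begin{theorem}\label{thm-oneface}
If $H_0$ is a plane graph with all hubs incident with one face, then there are constants $a$ and $D$ such that every graph without $H_0$ as a topological minor is a clique-sum of $(a,D)$-bounded graphs.
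\end{theorem}

The \emph{segments} of a subdivision $S$ are the paths replacing the edges. An \emph{$S$-path} is a path whose ends, but no other vertices and no edges, belong to $S$. The next two results are (1.1) and (3.2) of Norin and Thomas~\cite{nt}; the second is a form of the two paths theorem.

\begin{theorem}\label{thm-nt}
Let $H_0$ be an almost $4$-connected planar graph with at least seven vertices, and let $G$ be an almost $4$-connected non-planar graph containing $H_0$ as a topological minor. Then $G$ contains a subdivision $S$ of $H_0$ together with
\begin{itemize}
\item an $S$-path whose ends are not incident with a common face of $S$, or
\item two disjoint $S$-paths whose ends alternate on the boundary of a face of $S$, such that no segment contains both ends of one of the paths, and no two intersecting segments contain all four ends.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm-two}
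Let $C$ be a cycle in a graph $K$. Then one of the following holds:
\begin{itemize}
\item[(i)] $K$ has a plane embedding in which $C$ bounds a face,
\item[(ii)] $K$ has a separation $(A,B)$ of order at most three with $V(C)\subseteq A$ such that $K[B]$ cannot be embedded in a disk with $A\cap B$ on the boundary, or
\item[(iii)] $K$ contains two disjoint $C$-paths whose ends alternate on $C$.
\end{itemize}
\end{theorem}

The remaining results are used only in Section~\ref{sec-k5}. For walls, subwalls and flatness, see Kawarabayashi, Thomas and Wollan~\cite{ktw}, who proved the following version of the flat wall theorem of Robertson and Seymour.

\begin{theorem}\label{thm-flat}
There are computable functions $\alpha(t)$ and $\rho(t,r)$ such that if $W$ is a $\rho(t,r)$-wall in a graph $G$, then either
\begin{itemize}
\item $G$ has a model of $K_t$ in which every branch set meets at least $t$ horizontal or at least $t$ vertical paths of $W$, or
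\item there are a set $A\subseteq V(G)$ with $|A|\le\alpha(t)$ and an $r$-subwall $W^*$ of $W$ that is disjoint from $A$ and flat in $G-A$.
\end{itemize}
\end{theorem}

We use just one standard consequence of flatness: if a $W^*$-path in $G-A$ has an end lying on no brick that meets the boundary cycle of $W^*$, then its two ends lie on a common brick.

\begin{theorem}[{\cite[(5.4)]{rs13}}]\label{thm-link}
Let $\Omega\subseteq V(G)$, and fix a model of $K_t$ in $G$ with $t\ge 3|\Omega|/2$. Suppose that there is no separation $(A,B)$ of order less than $|\Omega|$ such that $\Omega\subseteq A$ and $A$ is disjoint from some branch set. Then for every partition $\Omega_1,\ldots,\Omega_m$ of $\Omega$, there are disjoint connected subgraphs $T_1,\ldots,T_m$ of $G$ with $V(T_i)\cap\Omega=\Omega_i$.
\end{theorem}

An \emph{$S$--$\Omega$ separator} is a vertex set $C$, possibly intersecting $S\cup \Omega$, that meets all paths from $S$ to $\Omega$. Let $R_S(C)$ be the set of vertices reachable from $S\setminus C$ in $G-C$. The following is the bound on the number of important separators~\cite{marx,cll}.

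\begin{theorem}\label{thm-imp}
For all $S,\Omega\subseteq V(G)$ and every $q$, there is a family of at most $4^q$ $S$--$\Omega$ separators of size at most $q$ such that every $S$--$\Omega$ separator $C$ of size at most $q$ satisfies $R_S(C)\subseteq R_S(C^*)$ for a member $C^*$ of the family.
\end{theorem}

\section{Finding a topological minor}\label{sec-top}

The aim of this section is Lemma~\ref{lemma-key}. We first need two ways to produce well-connected plane graphs.

\begin{lemma}\label{lemma-complete}
Let $F$ be embedded in a disk so that it meets the boundary in a set $T$ of vertices of degree one. Then a subdivision of $F$ is a subgraph of a $4$-connected plane graph $Q_0$, whose outer cycle has length at least six and contains $T$ in the given order. Moreover, no two edges of $F$ are consecutive in $Q_0$ around a vertex of $F$.
\end{lemma}
\begin{proof}
Choose a simplicial triangulation of the disk containing a subdivision of $F$, and take its barycentric subdivision. Now every triangle bounds a face, the last claim of the lemma holds, and the boundary is a cycle $w_1\ldots w_q$ with $q\ge 6$. Add a cycle $o_1\ldots o_q$ around it, join $o_i$ to $w_i$ and $w_{i+1}$ (indices modulo $q$), and move each vertex of $T$ from $w_i$ to $o_i$ along the new edge. Let $Q_0$ be the resulting graph.

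Adding a vertex $o$ adjacent to $o_1,\ldots,o_q$ gives a triangulation of the sphere with no separating triangle. Minimal cuts in a triangulation induce cycles. Hence, a cut of size at most three in $Q_0$ would give an induced $4$-cycle $oo_iwo_j$. This is impossible, since no vertex $w$ of the original disk is adjacent to two non-consecutive vertices $o_i$ and $o_j$.
\end{proof}

To \emph{truncate} a vertex $v$ of a plane graph is to replace it by a facial cycle of length $\deg(v)$, each vertex of which inherits one of the edges at $v$.

\begin{lemma}\label{lemma-trunc}
A graph $Q'$ obtained from a $4$-connected plane graph $Q$ by truncating some of its vertices is almost $4$-connected.
\end{lemma}
\begin{proof}
For $v\in V(Q)$, let $V_v$ be the corresponding vertex or cycle of $Q'$. Let $X\subseteq V(Q')$ have size at most three. All the sets $V_v$ disjoint from $X$ lie in one component $M$ of $Q'-X$. Consider a vertex $u\in V_v$ outside $M\cup X$. Then $V_v$ is a cycle meeting $X$. At least two neighbors $v'$ of $v$ satisfy $V_{v'}\cap X=\emptyset$, and so $V_v$ has two vertices in $M\cup X$. Walking from $u$ in both directions, we see that $|V_v\cap X|\ge2$. Therefore, $v$ does not depend on $u$, and the edge leaving $V_v$ at $u$ ends in $X\setminus V_v$. Distinct choices of $u$ give distinct ends. Thus, there is at most one such vertex $u$, and there is none if $|X|\le 2$.
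\end{proof}

\begin{lemma}\label{lemma-gadget}
Let $H$ be drawn with at most one crossing. There is a triangle-free almost $4$-connected plane graph $H_0$ with $\Delta(H_0)\le\max(4,\Delta(H))$ containing five disjoint induced subgraphs $J$ with the following properties.
\begin{itemize}
\item Exactly four edges leave $J$. Their ends $u_1,\ldots,u_4$ in $J$ are distinct, $J$ can be embedded in a disk with these vertices on the boundary in order, and $|V(J)|\ge 5$.
\item After adding to $J$ two disjoint new paths, from $u_1$ to $u_3$ and from $u_2$ to $u_4$, we obtain a graph with $H$ as a topological minor.
\end{itemize}
If the drawing of $H$ is outer, then all hubs of $H_0$ are incident with one face.
\end{lemma}
\begin{proof}
We may assume that there is exactly one crossing, since we can add two disjoint crossing edges inside any face. Take the planarization, with the vertex $c$ in place of the crossing, and subdivide each of its edges three times. If the drawing is outer, let $X$ consist of $c$ and the hubs of $H$. Otherwise, let $X=\{c\}$.

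The vertices of $X$ lie on a common face. Deleting them thus leaves a graph $F$ embedded in a disk with their neighbors on the boundary, the neighbors of each vertex of $X$ being consecutive. Apply Lemma~\ref{lemma-complete} to $F$ and put the vertices of $X$ back, in the outer face. As they have degree at least four, the resulting plane graph $Q_1$ is $4$-connected. The vertex $c$ has degree four in $Q_1$, and one face $f_1$ of $Q_1$ is incident with all of $X$.

Given two $4$-connected graphs, each with a specified vertex of degree four, we can delete these two vertices and join their neighborhoods by a perfect matching. The result is $4$-connected. Indeed, at most three vertices taken from one side do not separate it, by the $4$-connectivity of that side. If we delete at most three vertices, but at most two from each side, then both sides stay connected and an edge of the matching remains.

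Start with the pentagonal antiprism, which is $4$-regular and $4$-connected, and let $f$ be one of its pentagonal faces. At each of the five vertices of $f$ in turn, perform this operation with the vertex $c$ of a new copy of $Q_1$. Choose the matching so that planarity is preserved and $f_1$ merges with $f$. We obtain a $4$-connected plane graph $Q$.

If the drawing is outer, let $H_0$ be obtained from $Q$ by truncating all vertices except the copies of the hubs of $H$. These copies are the only hubs of $H_0$. They lie on one face, and no two are adjacent. By Lemma~\ref{lemma-trunc}, $H_0$ is almost $4$-connected.

Otherwise, truncate all vertices of $Q$. Then, for each copy $v$ of a hub of $H$, add a vertex $z$ inside the cycle $V_v$, adjacent to those vertices of $V_v$ that inherited the edges of $H$. Each addition preserves almost $4$-connectivity. In a violating separation, $z$ could not be in the cut, so one side would consist of $z$ and a vertex $w$. Then $z$ would be adjacent to $w$ and to all other neighbors of $w$. However, each vertex of $V_v$ has a neighbor outside $V_v\cup\{z\}$.

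In both cases the degree bound holds and $H_0$ is triangle-free, in the second case by the last claim of Lemma~\ref{lemma-complete}. The subgraphs $J$ arise from the five copies of $Q_1-c$. Number $u_1,\ldots,u_4$ according to the order of the edges around $c$. Two paths joining the opposite vertices restore the crossing edges, and so they complete a strict model of a subdivision of $H$.
\end{proof}

\begin{lemma}\label{lemma-key}
Let $H$ and $H_0$ be as in Lemma~\ref{lemma-gadget}. If an almost $4$-connected non-planar graph $G$ contains $H_0$ as a topological minor, then it contains $H$ as a topological minor.
\end{lemma}
\begin{proof}
Apply Theorem~\ref{thm-nt}. Let $S^+$ be the union of the subdivision $S$ and the one or two \emph{added paths}, and call the ends of the added paths \emph{feet}. In both outcomes, no segment contains both ends of an added path. The embedding of $S$ is unique, and two of its faces meet in at most a segment. It follows that $S^+$ is not planar.

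There are at most four feet. Hence, one of the five subgraphs $J$ corresponds to a subgraph $S_J$ of $S$ containing no foot. Let $K$ be obtained from $S^+$ by deleting the edges of $S_J$ and its vertices other than $u_1,\ldots,u_4$, and adding the cycle $C=u_1u_2u_3u_4$. Apply Theorem~\ref{thm-two}. In outcome (iii), the two paths together with $S_J$ contain a subdivision of $H$, as required. In outcome (i), we could draw $S_J$ in the face bounded by $C$, and $S^+$ would be planar.

It remains to exclude outcome (ii). Let $(A,B)$ be the separation, and put $X=A\cap B$ and $Y=B\setminus A$. Note that $X$ separates $Y$ from the rest of $S^+$ as well. We show that $K[B]$ embeds in a disk with $X$ on the boundary. Since $|X|\le3$, edges with both ends in $X$ can be ignored.

The branch vertices of $S$ in $Y$ have at most $|X\cap V(S)|$ other neighbors in $H_0$, and none of these branch vertices belongs to $J$. As $H_0$ is almost $4$-connected and $|V(J)|\ge5$, there is at most one of them. If there is one, then it has degree three and each of its segments contains one vertex of $X$.

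Suppose first that $X\not\subseteq V(S)$. If $Y$ meets $S$, then $B\cap V(S)$ is contained in a segment, and exactly one vertex of $X$ lies outside $S$. An added path with a foot in $Y$ has its other foot outside $B$, so it passes through this vertex. In any case, $Y$ contains at most one foot, and thus at most one vertex of degree greater than two. The embedding of $K[B]$ therefore exists.

Suppose now that $X\subseteq V(S)$. Then each added path either lies in $B$ or is disjoint from $Y$. Let $S_B$ consist of $B\cap V(S)$ and the edges of $S$ with an end in $Y$. Since $H_0$ is triangle-free, $S_B$ is one of the following:
\begin{itemize}
\item a subdivided claw, whose center is a branch vertex and whose leaves form $X$,
\item a path contained in two intersecting segments, or
\item a path contained in one segment together with at most one isolated vertex, or just a set of at most three isolated vertices.
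\end{itemize}
In each case, the union of $S_B$ with any one $S_B$-path embeds as required. So we may assume that there are two added paths, and that all four feet are in $S_B$. The conditions of Theorem~\ref{thm-nt} rule this out in the second and third case. In the first case, some foot is not a leaf, so the face containing the feet is incident with the center of the claw. Facial cycles of $H_0$ are induced, and hence the feet lie in just two of the three segments. This is again a contradiction.
\end{proof}

\section{The structure}\label{sec-struct}

The pieces of a clique-sum need not be topological minors of the whole graph. This can be compensated by raising the degrees of the hubs of $H$. Put $\Delta=\Delta(H)$, and define $H'$ as follows. Subdivide each edge of $H$ twice. For each edge $vu$ at a hub $v$, delete $vu$, add a path with $\Delta$ vertices starting in $u$, and join each of these vertices to $v$ by a path of length two, called a \emph{leg}. The graph $H'$ is triangle-free and has the same hubs as $H$. The legs can be drawn close to the edges they replace. So if $H$ has a drawing, or an outer drawing, with at most one crossing, then the same holds for $H'$.

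\begin{lemma}\label{lemma-torso}
Every graph $G$ without $H$ as a topological minor is a clique-sum of order at most three of graphs without $H'$ as a topological minor, each of which is $4$-connected or has at most four vertices.
\end{lemma}
\begin{proof}
For $U\subseteq V(G)$, let $\tau(U)$ be obtained from $G[U]$ by adding a clique on the neighborhood $N(K)$ of each component $K$ of $G-U$. We only consider sets $U$ for which all these neighborhoods have size at most three, starting with $U=V(G)$. If $\tau(U)$ has a cut of size at most three, take a smallest one, $X$, and replace $U$ by the sets $U_i=X\cup V(C_i)$, where $C_i$ are the components of $\tau(U)-X$. Each vertex of $X$ has a neighbor in each $C_i$. It follows that $\tau(U_i)$ is the graph $\tau(U)[U_i]$ with a clique added on $X$, and the components of $G-U_i$ again have at most three neighbors. Repeating this, we express $G$ as a clique-sum of graphs $\tau(U)$ that are $4$-connected or have at most four vertices.

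Suppose that $\tau(U)$ contains a subdivision of $H'$. Assign each of its edges that is missing from $G$ to a component $K$ of $G-U$ adjacent to both ends. The subdivision has no triangle. Hence, at most two edges are assigned to each $K$, and if there are two, then they share an end. At each hub, greedily keep one leg for each edge of $H$, so that the first edges of no two kept legs are assigned to the same component. This is possible, since each of the at most $\Delta-1$ earlier choices excludes at most one leg.

We obtain a subdivision $S$ of $H$ in which the common end of two edges assigned to the same component is never a hub. If one edge of $S$ is assigned to $K$, replace it by a path through $K$. If two are, add $K$ to the branch set of their common end. This gives a strict model of a subdivision of $H$ in $G$, a contradiction.
\end{proof}

\begin{proof}[Proof of the ``if'' parts of Theorem~\ref{thm-main}]
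Let $H_0$ be given by Lemma~\ref{lemma-gadget} for $H'$. Decompose $G\in{\cal G}$ by Lemma~\ref{lemma-torso}. A non-planar piece is $4$-connected and does not contain $H'$ as a topological minor. By Lemma~\ref{lemma-key}, it does not contain $H_0$ as a topological minor. This proves (b). If the drawing is outer, then the hubs of $H_0$ lie on one face, and Theorem~\ref{thm-oneface} expresses each non-planar piece as a clique-sum of $(a,D)$-bounded graphs. This proves (a).
\end{proof}

\section{Vertices of degree four}\label{sec-k5}

We now turn to Theorem~\ref{thm-k5}. The first lemma is a variant of packing results of Robertson and Seymour~\cite{rs23} and Liu and Thomas~\cite{lt}; we derive it from Theorem~\ref{thm-imp}.

\begin{lemma}\label{lemma-pack}
Let $h\ge1$ and $1\le k\le 4$. Let $\Omega$ and $Q_1,\ldots,Q_N$ be vertex sets in a graph $G$, with $|Q_i|\le4$. Then either $h$ of the sets $Q_i$ have pairwise disjoint $k$-linkages to $\Omega$, or there is a set $Z$ of at most $4h(4^{4h}+1)$ vertices such that no $Q_i$ has a $k$-linkage to $\Omega$ in $G-Z$.
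\end{lemma}
\begin{proof}
Let $I$ be a maximal set of indices for which there are pairwise disjoint $k$-linkages, and let $S$ be the set of the first vertices of their paths. We may assume that $|I|<h$. Let $Z$ be the union of the sets $Q_i$ for $i\in I$ and of the separators given by Theorem~\ref{thm-imp} with $q=4h$.

Consider $i\notin I$. An $(|S|+k)$-linkage from $S\cup Q_i$ to $\Omega$ could be chosen to use all of $S$, contrary to the maximality of $I$. So there is an $(S\cup Q_i)$--$\Omega$ separator $C$ with $|C|<|S|+k$. Let $C_1$ consist of the vertices of $C$ that lie in $S$ or have a neighbor in $R_S(C)$. Then $C_1$ is an $S$--$\Omega$ separator, and hence $|C\setminus C_1|<k$. Choose $C^*\subseteq Z$ with $R_S(C)\subseteq R_S(C^*)$. As $C_1\subseteq R_S(C^*)\cup C^*$, every path from $C_1$ to $\Omega$ meets $C^*$. Therefore, $C\setminus C_1$ meets all paths from $Q_i$ to $\Omega$ in $G-Z$.
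\end{proof}

Given a model of a clique, let us call a separation $(A,B)$ \emph{small} if $A$ is disjoint from some branch set. Linking stars through a clique minor is a standard way to find subdivisions~\cite{gm,ew}. Here, we also have to allow for vertices shared by all the linkages.

\begin{lemma}\label{lemma-clique}
There is a constant $N$ with the following property. Let $G$ be an almost $4$-connected graph with a model of $K_{10N}$, and let $x_1,\ldots,x_N$ be distinct hubs of $G$. If no small separation $(A,B)$ of order less than $N$ satisfies $x_1,\ldots,x_N\in A$, then $G$ contains $K_5$ as a topological minor.
\end{lemma}
\begin{proof}
For each $i$, let $Q_i$ consist of $x_i$ and three of its neighbors, chosen so that $Q_i$ is not the closed neighborhood of a vertex of degree three. Such a choice exists. If all four triples from some four neighbors failed, then each of these four vertices would have all its neighbors among the other three and $x_i$, and $x_i$ would be a cutvertex.

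Let $(A,B)$ be a small separation of minimum order with $Q_1\cup\ldots\cup Q_N\subseteq A$, and put $\Omega=A\cap B$. Then $|\Omega|\le 4N$, and at least $6N$ branch sets lie in $B\setminus A$. By minimality, Theorem~\ref{thm-link} applies to $\Omega$ in $G[B]$. Let $G_1=G[A]$. Each $Q_i$ has a $4$-linkage to $\Omega$ in $G_1$. Otherwise, $Q_i\subseteq A'$ for a separation $(A',B')$ of $G$ of order at most three with $B\subseteq B'$ and $A'\subseteq A$. Then $|A'\setminus B'|\le1$, contrary to the choice of $Q_i$.

Start with $Z=\emptyset$ and $k=4$. We maintain the condition that no $Q_i$ has a $(k+1)$-linkage to $\Omega$ in $G_1-Z$. Apply Lemma~\ref{lemma-pack} to $G_1-Z$ with $h=|Z|+5\cdot 2^{|Z|}$. In its first outcome, stop. In the second, add the new set to $Z$, decrease $k$ by one, and repeat. Throughout, $|Z|$ is less than an absolute constant, which we take as $N$. We cannot reach $k=0$, for then $Z$ would separate all $x_i$ from $\Omega$, giving a small separation excluded by the hypothesis.

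Hence, for some $k\ge1$, there are $5\cdot2^{|Z|}$ indices $i$ with $x_i\notin Z$ and with pairwise disjoint $k$-linkages $L_i$ from $Q_i$ to $\Omega$ in $G_1-Z$. Let $C_i$ be a $Q_i$--$\Omega$ separator of size $k$ in $G_1-Z$; it has one vertex on each path of $L_i$. Let $Y_i$ be the set of vertices reachable from $Q_i$ in $G_1-Z-C_i$. A path from $Y_i$ to $\Omega$ in $G_1-Z$ meets $C_i$. So $Y_i$ is disjoint from $L_j$ for $j\ne i$, and from the parts of the paths of $L_i$ between $C_i$ and $\Omega$.

The sets $Y_i$ are also pairwise disjoint. Indeed, as $Y_i\cap C_j=Y_j\cap C_i=\emptyset$, intersecting components of $G_1[Y_i]$ and $G_1[Y_j]$ would be equal. Since $C_i\cap C_j=\emptyset$, they would form a component of $G_1-Z$. This component would contain the connected set $Q_i\setminus Z$ and avoid $\Omega$, contrary to $k\ge1$.

There is a $4$-linkage from $Q_i$ to $C_i\cup Z$ in $G_1$, and we can choose it to use all of $C_i$. Apart from their last vertices, its paths lie in $Y_i$. Let $Z_i$ be the set of its $4-k$ last vertices in $Z$, and prolong the other $k$ paths along $L_i$ to $\Omega$. Five indices have the same set $Z_i=Z_0$. Adding the three edges from $x_i$ to the rest of $Q_i$, we obtain five hubs, each with $4-k$ paths to $Z_0$ and $k$ paths to $\Omega$ (one of which may have length zero). These paths are disjoint except for their own hub and $Z_0$.

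Take $Z_0$ and $k+1$ of the five hubs as branch vertices. Theorem~\ref{thm-link} joins the ends in $\Omega$ so that these hubs become pairwise connected. The remaining $4-k$ hubs provide paths for the $\binom{4-k}{2}\le 4-k$ pairs in $Z_0$. This is a subdivision of $K_5$.
\end{proof}

For the other outcome of Theorem~\ref{thm-flat}, we need a rooted form of the fact that planar graphs are minors of grids.

\begin{lemma}\label{lemma-route}
Let $F$ be a planar graph and let $x_1,\ldots,x_m$ be vertices of $F$ of degree at most $k\le4$. There is a constant $L$ with the following property. Delete from a grid $m$ squares of size $11\times 11$, which occupy the same rows and are at distance at least $L$ from each other and from the boundary. For $1\le i\le m$, add a vertex $x'_i$ adjacent to $k$ of the vertices directly above the $i$-th square. Then the resulting graph has a model of $F$ in which the branch set of $x_i$ is $\{x'_i\}$.
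\end{lemma}
\begin{proof}
We may subdivide the edges of $F$; an edge between two of the vertices $x_i$ is then represented by a path. Apply a homeomorphism to a plane embedding of $F$, so that $x_1,\ldots,x_m$ lie in order on a horizontal line, in disjoint equal rectangles that meet the embedding only in $x_i$ and the initial parts of its edges, which leave through the top side. Approximate the part outside the rectangles by a model in a fine grid. If the grid is fine enough, then each rectangle has room for an $11\times11$ square and for disjoint paths joining any prescribed vertices above the square, in order, to the points where the edges leave. Larger distances are obtained by inserting rows and columns outside the rectangles, which only enlarges the branch sets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-k5}]
Let $H_0$ be given by Lemma~\ref{lemma-gadget} for $K_5$; it has maximum degree at most four. Let $m=|V(H_0)|\ge7$, let $N$ be as in Lemma~\ref{lemma-clique}, and put $t=10N$. Let $L\ge 10$ satisfy Lemma~\ref{lemma-route} for all planar graphs with at most $m$ vertices. Choose $r$ large in terms of $m$, $L$ and $\alpha(t)$, and put $R=2\rho(t,r)$.

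Suppose that $G$ is almost $4$-connected and non-planar, and has a model $(B_{i,j})$ of the $R\times R$ grid with a hub in every branch set. The elementary $\rho(t,r)$-wall is a subcubic subgraph of this grid. So the model contains a $\rho(t,r)$-wall $W$ that meets each branch set in a tree or not at all. For a \emph{position} $p=(i,j)$, let $U_p=B_{i,2j-1}\cup B_{i,2j}$ and $W_p=V(W)\cap U_p$. The sets $W_p$ partition $V(W)$ and form a model of a grid. The positions met by one brick differ by at most one in each coordinate. Apply Theorem~\ref{thm-flat} to $W$.

In the first outcome, take hubs $x_1,\ldots,x_N$ from sets $U_p$ in distinct columns. Consider a small separation $(A,B)$ of order less than $N$. A branch set in $B\setminus A$ meets a horizontal or vertical path that avoids $A\cap B$, and it follows that some horizontal path lies in $B\setminus A$. The union of the sets $U_p$ in one column is connected and meets this path. So if $x_i\in A$, then its column meets $A\cap B$. This cannot happen for all $i$, and Lemma~\ref{lemma-clique} gives a subdivision of $K_5$.

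In the second outcome, we have a set $A$ and a flat wall $W^*$. By the choice of $r$, we can find $m2^{|A|}$ squares of $11\times11$ positions in the middle rows of $W^*$, at distance at least $L$ from each other and from the boundary of $W^*$, such that $U_p\cap A=\emptyset$ for the center $p$ of each square. The \emph{territory} of a square $\Pi$ consists of the sets $W_p$ for $p\in \Pi$ and of the components of $G-A-V(W^*)$ with a neighbor in one of them. By flatness, the territories are pairwise disjoint.

Fix a square $\Pi$ with center $p$ and territory $V_\Pi$. Let $x\in U_p$ be a hub, and let $P$ be a shortest path in $G[U_p]$ from $x$ to $W_p$. Note that $x\in V_\Pi$. Choose four positions in the top row of $\Pi$, and in each of them a \emph{target} vertex with a neighbor in the set $W_{p'}$ directly above. We claim that $G[V_\Pi\cup A]$ contains four paths from $x$ to the set formed by $A$ and the targets, disjoint except for $x$.

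If not, then a set $X\not\ni x$ of at most three vertices separates $x$ from this set. Let $Y$ be the vertex set of the component of $G[V_\Pi\cup A]-X$ containing $x$. The rows and columns of $\Pi$ that avoid $X$ lie in one component, and one of these columns contains a target. Hence, $Y$ meets only the at most three rows and three columns that meet $X$. The set $Y\cup V(P)$ is connected in $G-A$, and by flatness, consecutive vertices of $W^*$ on a path in it have positions differing by at most one in each coordinate. So $Y$ meets only positions within distance three of $p$ in each coordinate. By flatness again, all neighbors of $Y$ in $G$ lie in $V_\Pi\cup A$, and therefore in $X$. Since $x$ is a hub, $|Y|\ge2$. This contradicts almost $4$-connectivity, and the claim follows.

For $m$ of the squares, the set $Z$ of the ends in $A$ is the same. Let $k=4-|Z|$. Use the sets $W_p$ outside the selected squares as a grid, and regard the $k$ paths from each hub through the targets as edges to this grid. If $Z\ne\emptyset$, then $K_{k+1}$ is planar. Select $k+1+\binom{|Z|}{2}\le 7$ squares. Lemma~\ref{lemma-route}, applied to $K_{k+1}$ with $\binom{|Z|}2$ isolated vertices added, joins $k+1$ of the hubs pairwise. They are joined to all of $Z$, and the other hubs provide paths between the vertices of $Z$. This is a subdivision of $K_5$. If $Z=\emptyset$, then Lemma~\ref{lemma-route}, applied to $H_0$ and its hubs, gives a strict model of a subdivision of $H_0$. By Lemma~\ref{lemma-key}, $G$ contains a subdivision of $K_5$.
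\end{proof}

\section{Counterexamples}\label{sec-counter}

\begin{lemma}\label{lemma-outer}
The graph $K_5$ has no outer drawing.
\end{lemma}
\begin{proof}
Take an outer drawing with the fewest crossings. No edge crosses itself, since deleting a closed part of an edge only merges faces. The planarization is thus a loopless $4$-regular multigraph with all vertices on one face. A simple outerplanar graph has a vertex of degree at most two, and so the planarization has two parallel edges. They are parts of distinct edges of $K_5$, and at least one of their common ends is a crossing. Exchange these two parts. At each common end that was a crossing, the two curves now only touch, and we can pull them apart. This only merges faces, so we obtain an outer drawing with fewer crossings.
\end{proof}

Let $n=\ell^2$. Take the $n\times n$ grid and replace each vertex by an $8$-cycle, attaching the edges of the grid to its north, east, south and west vertices. We keep referring to the rows and columns of this subcubic plane graph. Add $\ell$ hubs above it, joined to the north vertices in $\ell$ disjoint intervals of $\ell$ cycles of the top row. Call the resulting plane graph $G_\ell$.

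For $4s\le n$, let $G_{\ell,s}$ be obtained from $G_\ell$ by adding the edges $y_{4i-3}y_{4i-1}$ and $y_{4i-2}y_{4i}$ for $1\le i\le s$, where $y_1,\ldots,y_n$ are the south vertices of the bottom row. (A similar row of crosses appears in the shallow vortex grids of Thilikos and Wiederrecht~\cite{vortex}.) This graph has an outer drawing with $s$ crossings. Hence, each of its topological minors has an outer drawing with at most $s$ crossings, and by Lemma~\ref{lemma-outer}, $K_5$ is not one of them.

Let $G'_\ell$ be obtained from $G_\ell$ by adding a vertex $z$ adjacent to the north-east vertex of every $8$-cycle. This creates no hub other than $z$. A subdivision of $K_5$ in $G'_\ell$ would contain a subdivision of $K_4$ that avoids $z$ and has all branch vertices on the outer face of $G_\ell$. This is impossible.

\begin{lemma}\label{lemma-piece}
Let $\ell\ge 2c+3$. If $G_{\ell,s}$ or $G'_\ell$ is a clique-sum of order at most $c$, then one of the pieces has $\ell$ vertices of degree at least $\ell$. For $G_{\ell,s}$, this piece contains $s$ disjoint models of $K_5$. For $G'_\ell$, it has diameter at most $12$ and tree-width at least $\lfloor n/(c+1)\rfloor$.
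\end{lemma}
\begin{proof}
The vertex sets of the pieces are the bags of a tree decomposition, in which adjacent bags intersect in at most $c$ vertices forming a clique in both pieces. For each such intersection $X$, the rows avoiding $X$ lie in one component of the graph minus $X$. Direct the corresponding edge of the tree towards this component, and let $U$ be the bag at a sink. Call a connected set \emph{long} if it meets more than $c$ rows. A connected set avoiding $U$ lies strictly behind one intersection $X$, so it meets only rows that meet $X$. Thus, every long set meets $U$.

Each of the $\ell$ hubs of $G_\ell$ is joined to $\ell$ columns, which are long. It therefore has $\ell>c$ paths to $U$, disjoint apart from the hub. It follows that the hub lies in $U$ and has degree at least $\ell$ in the piece. Since the intersections of bags are cliques, distances in the piece are at most those in the whole graph, and a model whose branch sets are all long induces a model in the piece.

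In $G'_\ell$, every vertex is within distance six of $z$, and blocks of $(c+1)\times(c+1)$ cycles form a model of a grid with long branch sets.

In $G_{\ell,s}$, consider the four columns above one cross. Put $q=c+1$ and number the rows from the bottom. Take the following five long sets:
\begin{itemize}
\item rows $1,\ldots,q$ of the second column, and the same rows of the third column, as two sets;
\item rows $q+1,\ldots,2q$ of both middle columns;
\item rows $1,\ldots,2q+1$ of the fourth column;
\item rows $1,\ldots,2q+1$ of the first column, with row $2q+1$ of the middle columns.
\end{itemize}
They form a model of $K_5$, and the models at different crosses are disjoint.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-counter}]
Grohe~\cite{grohe} proved that the tree-width of an outgrowth as in the theorem is bounded in terms of $g$, $k$, $p$ and its diameter. In particular, there is a bound $c$ on the size of cliques in all the permitted pieces. Put $s=a+g+1$, choose $\ell$ large, and let $G=G_{\ell,s}$ and $G'=G'_\ell$. The piece given by Lemma~\ref{lemma-piece} is not $(a,D)$-bounded. For $G$, it has $g+1$ disjoint non-planar subgraphs after the removal of any $a$ vertices, and so its genus remains greater than $g$. For $G'$, its tree-width is too large for an outgrowth of diameter at most $12$.
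\end{proof}

\begin{proof}[Proof of the ``only if'' parts of Theorem~\ref{thm-main}]
If $H$ has no outer drawing with at most one crossing, then $G_{\ell,1}\in{\cal G}$ for all $\ell\ge2$. Planar graphs and $(a,D)$-bounded graphs have cliques of bounded size. For large $\ell$, Lemma~\ref{lemma-piece} thus gives a piece that is neither planar nor $(a,D)$-bounded. This proves (a).

Suppose that $H$ has no drawing with at most one crossing, and let $H_0$ be any planar graph. Apply Lemma~\ref{lemma-complete} to $H_0$ with $T=\emptyset$, and add two crossing chords in the outer face of $Q_0$. The resulting graph belongs to ${\cal G}$, is non-planar, and contains $H_0$ as a topological minor. Being $4$-connected, it is contained in a single piece of any expression as a clique-sum of order at most three. This proves (b).
\end{proof}

\section{Applications}\label{sec-appl}

\begin{proof}[Proof of Corollary~\ref{cor-k5}]
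We use induction on the number of vertices of the graph $G$. Graphs with at most four vertices are planar, and almost $4$-connected graphs are covered by Theorem~\ref{thm-k5}. If $G$ is not $3$-connected, then it is a clique-sum of order at most two of smaller topological minors of $G$. Otherwise, $G$ has a separation $(A,B)$ of order three with at least two vertices in each of $A\setminus B$ and $B\setminus A$. Add to each of $G[A]$ and $G[B]$ a vertex adjacent to $A\cap B$. The two graphs are smaller than $G$, and by $3$-connectivity they are topological minors of $G$. Their $Y$-sum is $G$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-hajos}]
A smallest counterexample is $4$-connected~\cite{yz}, so all its vertices are hubs. It is non-planar by the Four Color Theorem. By Theorem~\ref{thm-k5} and the grid theorem, its tree-width is at most a computable constant $w$. The property of being a counterexample can be expressed in monadic second-order logic. By Courcelle's theorem~\cite{courcelle}, one can construct a finite tree automaton that accepts exactly the tree decompositions of width at most $w$ of counterexamples. If it accepts anything, then it accepts an input whose size is bounded by a computable function of its number of states.
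\end{proof}

\end{document}
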